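\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The Koml\'os--Major--Tusn\'ady problem for subordinated Gaussian sequences: exact exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithms, the smallest possible error in the Brownian approximation of Breuer--Major sums $\sum_{k\le n}f(Z_k)$. The Gaussian sequence $Z$ has a regular spectral density and covariances of order $k^{-D}$. The function $f$ has Hermite rank $m>1/D$ and satisfies a moment condition, but need not be smooth. The optimal almost sure error is $n^{1/2-\tau}$ and the optimal mean error is $n^{1/2-\delta}$, where
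\[
\tau=\min\Big\{\frac12,\ \frac{2mD-2}{2mD-1},\ rD\Big\},\qquad \delta=\min\Big\{\frac12,\ mD-1,\ rD\Big\},
\]
and $r$ is a second rank attached to $f$ and $Z$. In particular, the $q$th Hermite variation of a fractional Brownian motion can be approximated with polylogarithmic error if and only if $H\le\min\{1-\frac3{4q},\frac78\}$. The upper bounds follow from a general coupling theorem, in which the randomness is revealed scale by scale.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper determines how closely the partial sums
\[
S_n=f(Z_1)+\dots+f(Z_n)
\]
of a subordinated Gaussian sequence can be made to follow a Brownian motion. For i.i.d.\ summands with an exponential moment, Koml\'os, Major and Tusn\'ady \cite{KMT} showed that the error can be made $O(\log n)$. Their theorem contains the law of the iterated logarithm (LIL) and its classical refinements, together with a rate in Donsker's theorem.

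We consider the same question in the regime of the Breuer--Major theorem \cite{BM}, where $S_n/\sqrt n$ is asymptotically normal although $Z$ may have long memory. Theorem \ref{t:upper} constructs couplings with explicit rates, and Theorem \ref{t:lower} shows that their exponents cannot be improved. Three features of the answer stand out. A polylogarithmic error remains possible far inside the long-memory range. The best almost sure error can be smaller than the best mean error by a power of $n$. Finally, the exponents are not determined by the Hermite rank and the memory parameter: they also involve an integer that we call the \emph{volatility rank} (Definition \ref{d:rank}).

\subsection{Motivation: fractional Hermite variations below the critical regime}

Let $Z$ be the sequence of unit increments of a fractional Brownian motion with Hurst index $H$, and let $f=H_q$ be the Hermite polynomial of degree $q\ge2$. The Breuer--Major theorem applies when $H<1-\frac1{2q}$. It raises three questions:
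\begin{itemize}
\item[(a)] What is the almost sure behaviour of $S_n$?
\item[(b)] How fast does the law of the path $(S_k)_{k\le n}$, once rescaled, approach the Wiener measure?
\item[(c)] How small can $S_n-\sigma B_n$ be made, for a single Brownian motion $B$?
\end{itemize}
We recall what is known about each of them.

\medskip\noindent\emph{Question} (a). Laws of the iterated logarithm were obtained by Ho \cite{Ho} and Arcones \cite{Arc}. Azmoodeh, Peccati and Poly \cite{APP} derived the LIL from Wasserstein bounds on vectors of increments taken along a lacunary sequence, and in this way also reached the critical index $H=1-\frac1{2q}$. Their paper is our starting point. We too pass from Wasserstein estimates to almost sure statements, but we need all the increments at once.

\medskip\noindent\emph{Question} (b). Functional convergence is now known under minimal assumptions, see \cite{NN,MPZ,MZ,BH}. Bourguin and Campese \cite{BC} obtained rates for smooth test functions on $L^2[0,1]$. At a fixed time and in a fixed Wiener chaos, the optimal rate is governed by the third and fourth cumulants \cite{BBNP,NP15}, and gaps in the Hermite expansion are known to improve Berry--Esseen bounds \cite{NPY}. We know of no sharp rate for the uniform norm under long memory.

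\medskip\noindent\emph{Question} (c). Martingale approximation followed by a Skorokhod embedding, as in Wu \cite{Wu}, does not go below $n^{1/4}$. Berkes, Liu and Wu \cite{BLW} broke this barrier for Bernoulli shifts. They require summable functional dependence coefficients, and for $H>1/2$ these are not summable in the Wold representation of $Z$, whatever the nonconstant function $f$. Chatterjee \cite{Cha} proposed a route to strong embeddings through Stein's method, and carried it out for the simple random walk. To our knowledge, the optimal exponent had not been identified for nonlinear $f$ and $H>1/2$.

\medskip
Corollary \ref{c:hermite} answers (b) and (c), up to logarithms, for every $q\ge 2$ and every $H<1-\frac1{2q}$. As regards (a), it transfers to $S_n$ the fine almost sure laws of Brownian motion. We do not find the optimal powers of the logarithm, and we do not treat the critical index itself.

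\subsection{Interpolation along scales}

We reveal $Z$ from low to high frequencies. At each stage, the part of $f(Z)$ that is still hidden is replaced by a Gaussian white noise, whose variance is the conditional long-run variance. This gives a path of laws joining white noise to $f(Z)$. Its derivative is an explicit differential operator of order four, which we expand in a Haar basis. In each term we keep the derivative in the finest direction and remove the others by Gaussian integration by parts. The remaining direction moves the partial sums very little. For the almost sure bound, some coarse terms are estimated in total variation instead.

Several ingredients are borrowed. Decomposing a Gaussian field into scales is the basis of the Polchinski flow, see \cite{BBD}. Continuous martingales were used for quantitative central limit theorems by Eldan, Mikulincer and Zhai \cite{EMZ}. Dyadic expansions go back to \cite{KMT}, and sorting a product by its finest factor is the idea behind Bony's paraproduct. At the smallest scale we apply Sakhanenko's theorem conditionally, as in \cite{BLW}.

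\subsection{Remark on notation}

Constants $C,c>0$ may change from line to line. They may depend on the model, but not on sites, scales, times or test functions. We write $a\lesssim b$ for $a\le Cb$. For random variables $Y$ and numbers $a>0$ depending on such parameters, we write
\[
Y\prec a\qquad\text{if}\qquad \|Y\|_p\le Cp^C a\ \text{ for all }p\ge1 .
\]
By the inequalities of Minkowski and H\"older, such bounds can be summed, integrated, multiplied a bounded number of times, and passed to square roots. If $Y_i\prec a$ for $i\le N$, the choice $p=\log(eN)$ gives
\begin{equation}\label{e:max}
\E\max_{i\le N}|Y_i|\lesssim a\log^C(eN).
\end{equation}
For $L\ge1$ we set $w_L(k)=(1+|k|/L)^{-2}$. The symbol $\xi=(\xi_x)$ denotes i.i.d.\ standard Gaussian variables. A \emph{quadruple} is a set $\{4i+1,\dots,4i+4\}$ with $i\in\Z$.

\subsection{Plan}

The results are stated in Section 2, and the tools are collected in Section 3. The general coupling theorem is proved in Section 4. Section 5 treats subordinated Gaussian sequences, including the lower bounds.

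\section{Statement of the main results}

\subsection{A general strong approximation theorem}

Let $X=(X_x)_{x\in\Z}$ be centered random variables, let $S_n=X_1+\dots+X_n$, and let $(\F_s)_{-\infty<s\le1}$ be a filtration. To time $s$ we attach the length $L=L(s)=\max\{1,e^{-s}\}$. One should think of $\F_s$ as the information carried by the scales larger than $L$. Set
\[
M_x(s)=\E[X_x\,|\,\F_s],\qquad V_x(s)=\sum_{y\in\Z}\Cov(X_x,X_y\,|\,\F_s).
\]
Fix exponents satisfying
\begin{equation}\label{e:range}
0<\delta\le\tau\le\frac{2\delta}{1+2\delta},
\end{equation}
which forces $\tau\le1/2$. We make four assumptions.

\begin{itemize}
\item[\bf(A1)] We have $X_x\prec1$. Given $\F_1$, the restrictions of $X$ to the different quadruples are independent.

\item[\bf(A2)] The series $V_x(s)$ converges in $L^1$. The processes $M_x$ and $V_x$ are continuous semimartingales with
\[
d\langle M_x,M_y\rangle=a_{xy}\,ds,\quad d\langle M_x,V_y\rangle=b_{xy}\,ds,\quad d\langle V_x,V_y\rangle=c_{xy}\,ds,
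\]
and the drift of $V_x$ is $-\sum_ya_{xy}\,ds$. As $s\to-\infty$, $M_x\to0$ and $V_x\to\sigma^2$ in probability, for a constant $\sigma>0$.

\item[\bf(A3)] The brackets satisfy
\begin{equation}\label{e:abc}
\begin{gathered}
a_{xy}\prec L^{-1-\delta}w_L(x-y),\qquad b_{xy}\prec L^{-1/2-\delta}w_L(x-y),\\
c_{xy}\prec L^{-\tau}w_L(x-y).
\end{gathered}
\end{equation}

\item[\bf(A4)] There are $v_*,\eta>0$ with the following property. If the interval $A$ is a union of quadruples, then $V_A=|A|^{-1}\sum_{x\in A}V_x$ satisfies $\E V_A\ge3v_*$ and $V_A-\E V_A\prec|A|^{-\eta}$.
\end{itemize}

\begin{thm}\label{t:general}
Assume {\bf(A1)--(A4)}.
\begin{itemize}
\item[\rm(i)] There is a coupling of $X$ with a standard Brownian motion $B$ such that
\[
S_n-\sigma B_n=O\big(n^{1/2-\tau}\log^Cn\big)\qquad\text{a.s.}
\]
\item[\rm(ii)] For every $n\ge2$ there is a coupling such that
\[
\E\max_{k\le n}|S_k-\sigma B_k|\le Cn^{1/2-\delta}\log^Cn .
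\]
\end{itemize}
\end{thm}

\subsection{Checking the assumptions for subordinated Gaussian sequences}

Let $Z$ be a centered stationary Gaussian sequence with unit variance and covariance $\rho(k)=\int_{-\pi}^\pi e^{ik\omega}\nu(\omega)\,d\omega$. Fix $D\in(0,2)$.

\begin{itemize}
\item[\bf(G)] We have $\nu=\nu_1+\nu_2$, where $\nu_1,\nu_2$ are even, nonnegative and $2\pi$-periodic. The function $\nu_1$ is $C^2$ outside $2\pi\Z$, the Fourier coefficients of $\nu_2$ are $O(k^{-2})$, and for $0<|\omega|\le\pi$,
\[
|\nu_1^{(i)}(\omega)|\le C|\omega|^{D-1-i}\quad(i=0,1,2),\qquad \nu_2(\omega)\ge c\,\omega^2 .
\]

\item[\bf(F)] The function $f$ is measurable, is not almost everywhere affine, and satisfies $f(\xi_0)\prec1$. With $\mu_i=\E[f(\xi_0)H_i(\xi_0)]$, its Hermite rank $m=\min\{i:\mu_i\ne0\}$ satisfies
\[
\gamma:=mD-1>0 .
\]
\end{itemize}

Condition {\bf(G)} holds for fractional Gaussian noise with any index $H\in(0,1)$ and $D=2-2H$. It also holds for invertible FARIMA sequences with parameter $|d|<1/2$ and $D=1-2d$. In both cases one takes for $\nu_2$ a small multiple of $1-\cos\omega$. The moment condition in {\bf(F)} holds for every measurable function of polynomial growth.

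\begin{Defi}[Volatility rank]\label{d:rank}
Let $\Gamma_k(t)=\Cov\big(f(Z_0+t),f(Z_k+t)\big)$. For integers $j\ge0$ with $jD<2\gamma$, set
\[
v_j=\sum_{k\in\Z}\Gamma_k^{(j)}(0).
\]
These series converge absolutely, see \eqref{e:Gamma}. The \emph{volatility rank} $r$ is the smallest such $j\ge1$ with $v_j\ne0$. If there is none, $r=\infty$.
\end{Defi}

Thus $v_0$ is the Breuer--Major variance, and $r$ is the order at which it responds to a constant shift of $Z$. Define
\begin{equation}\label{e:exponents}
\tau=\min\Big\{\frac12,\ \frac{2\gamma}{1+2\gamma},\ rD\Big\},\qquad\delta=\min\Big\{\frac12,\ \gamma,\ rD\Big\}.
\end{equation}
The map $t\mapsto2t/(1+2t)$ is increasing and dominates $t$ on $(0,1/2]$. Hence \eqref{e:range} holds, and $\delta=\tau$ unless $\delta=\gamma<1/2$.

\begin{prop}\label{p:check}
Under {\bf(G)} and {\bf(F)}, the sequence $X_x=f(Z_x)$ can be realized on a filtered space where {\bf(A1)--(A4)} hold, with $\sigma^2=v_0>0$ and the exponents \eqref{e:exponents}.
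\end{prop}

\subsection{Exact exponents in the Breuer--Major theorem}

The next two theorems form our main result. The first follows from Theorem \ref{t:general} and Proposition \ref{p:check}.

\begin{thm}\label{t:upper}
Assume {\bf(G)} and {\bf(F)}. Let $S_n=\sum_{k=1}^nf(Z_k)$, let $\sigma^2=v_0$, and define $\tau,\delta$ by \eqref{e:exponents}. There is a coupling with a standard Brownian motion such that
\[
S_n-\sigma B_n=O\big(n^{1/2-\tau}\log^Cn\big)\qquad\text{a.s.}
\]
For each $n\ge2$ there is also a coupling with $\E\max_{k\le n}|S_k-\sigma B_k|\le Cn^{1/2-\delta}\log^Cn$.
\end{thm}

\begin{thm}\label{t:lower}
Assume in addition that $\rho(k)\sim c_\rho|k|^{-D}$ with $c_\rho\ne0$. The following bounds hold for all large $n$ and every coupling of $(S_k)$ with a standard Brownian motion.
\begin{itemize}
\item[\rm(i)] If $\tau<1/2$, then $\P\big(\max_{k\le n}|S_k-\sigma B_k|\ge c\,n^{1/2-\tau}\big)\ge c$. In particular, no coupling achieves $S_n-\sigma B_n=o(n^{1/2-\tau})$ almost surely.
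\item[\rm(ii)] If $\delta<1/2$, then $\E\max_{k\le n}|S_k-\sigma B_k|\ge c\,n^{1/2-\delta}\log^{-C}n$.
\end{itemize}
\end{thm}

\begin{rmk}
Since $\tau>0$, Theorem \ref{t:upper} transfers to $S_n$ Strassen's functional LIL, Chung's LIL and the Kolmogorov--Erd\H os integral test, see \cite[Chapter 1]{PS}. In the setting of Theorem \ref{t:lower}, the $1$-Wasserstein distance on $C[0,1]$ between the polygonal line through $(k/n,S_k/\sqrt n)$ and $\sigma B$ is $n^{-\delta}$ up to logarithmic factors. When $\delta=1/2$, the lower bound comes from the distance between Brownian paths and polygonal lines.
\end{rmk}

\subsection{Examples}

\begin{cor}\label{c:hermite}
Let $Z$ be fractional Gaussian noise, $f=H_q$ with $q\ge2$, and $H<1-\frac1{2q}$. The conclusions of Theorems \ref{t:upper} and \ref{t:lower} hold with
\begin{align*}
\tau&=\min\Big\{\frac12,\ \frac{4q(1-H)-2}{4q(1-H)-1},\ 4(1-H)\Big\},\\
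\delta&=\min\Big\{\frac12,\ 2q(1-H)-1,\ 4(1-H)\Big\}.
\end{align*}
A polylogarithmic error is possible if and only if $H\le\min\{1-\frac3{4q},\frac78\}$.
\end{cor}

For the quadratic variation, the error is polylogarithmic up to $H=5/8$. For $5/8<H<3/4$, the optimal almost sure error is $n^{(8H-5)/(14-16H)}$ and the optimal mean error is $n^{4H-5/2}$, up to logarithms.

To see the role of $r$, take $H=5/6$. The functions $H_5$ and $H_5+H_6$ have the same Hermite rank. For the first, the error is polylogarithmic. For the second, $v_1=1440\sum_k\rho(k)^5>0$, so $r=1$ and the optimal error is $n^{1/6}$ up to logarithms.

Short memory is also covered. If $\rho(k)=O(k^{-2})$ and $\nu(\omega)\ge c\,\omega^2$, take $\nu_1=0$ and $D=3/2$. The error is then polylogarithmic for every centered non-affine $f$ of polynomial growth, centered indicators included.

\section{Preliminaries}

\subsection{A result by Sakhanenko}

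\begin{lma}[\cite{Sak85,Sak06}]\label{l:sak}
Let $p\ge3$ and let $\zeta_1,\dots,\zeta_N$ be independent centered variables in $L^p$. They can be coupled with independent centered Gaussian variables $\zeta_i'$ of the same variances so that, for an absolute constant $C$,
\[
\E\max_{k\le N}\Big|\sum_{i\le k}(\zeta_i-\zeta_i')\Big|\le Cp^2\Big(\sum_i\E|\zeta_i|^p\Big)^{1/p}.
\]
\end{lma}

\subsection{Gaussian estimates and a convolution bound}

If $z$ is a centered Gaussian vector with covariance $Q$ and $G$ is smooth, then \cite[Theorem 2.2]{Pis}
\begin{equation}\label{e:poincare}
\|G(z)-\E G(z)\|_p\le C\sqrt p\ \Big\|\Big(\sum_{u,u'}Q(u,u')\,\partial_uG(z)\,\partial_{u'}G(z)\Big)^{1/2}\Big\|_p .
\end{equation}
The inequality passes to series whose terms and gradients converge absolutely in $L^p$.

Next, let $U_x=M_x+\widetilde V_x^{1/2}\xi_x$ for $x$ in a finite set, where $\widetilde V_x\ge v_*$. Let $T$ be a random tensor of order $k\le4$, and assume that $(M,\widetilde V,T)$ is independent of $\xi$. Suppose that the Hilbert--Schmidt norm of $T$ is $\prec a$. For $\Phi$ smooth and bounded, with bounded derivatives,
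\begin{equation}\label{e:ibp}
\E\langle T,\nabla^k\Phi(U)\rangle=\E[Y_T\,\Phi(U)],\qquad Y_T\prec a .
\end{equation}
Indeed, integration by parts in $\xi$ gives the Wick polynomial
\[
Y_T=\sum T_{x_1\dots x_k}(\widetilde V_{x_1}\cdots\widetilde V_{x_k})^{-1/2}\,{:}\xi_{x_1}\cdots\xi_{x_k}{:}\,.
\]
It is bounded by applying conditionally the isometry and hypercontractivity properties of Wiener chaos \cite[Chapter 2]{NPbook}.

Finally, for $0\le\alpha\le1$ and $k'\in\Z$,
\begin{equation}\label{e:conv}
\sum_kw_L(k)\,w_L^\alpha(k+k')\lesssim L\,w_L^\alpha(k').
\end{equation}
Outside the range $|k'|/2<|k|<2|k'|$ we have $w_L(k+k')\lesssim w_L(k')$. Inside it we have $w_L(k)\lesssim w_L^\alpha(k')\,w_L^{1-\alpha}(k+k')$. In both cases it remains to use $\sum_kw_L(k)\lesssim L$.

\subsection{An ordered Haar basis}\label{s:haar}

Let $\Delta_j=(2^j,2^{j+1}]\cap\Z$ and $\Lambda=\Delta_2\cup\dots\cup\Delta_J$. Cut $\Delta_j$ into consecutive \emph{cells} of length $n_j$, a power of two in $[4,2^j]$. Let $\mathcal E$ be the space of sequences that vanish outside $\Lambda$ and are constant on cells. It has an orthonormal basis consisting of the \emph{roots} $2^{-j/2}\mathbf 1_{\Delta_j}$ and the Haar functions of the dyadic intervals $I\subset\Delta_j$ with $|I|>n_j$. For a basis vector $h$, let $\ell(h)$ be the length of its support and let $\Delta_{j(h)}$ be the block containing it. Set
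\[
\beta=\tfrac12-\tau,\qquad\psi(R)=R^\beta(\log_2R)^2\quad(R\ge2).
\]
We list the basis in nonincreasing order of
\[
\ell(h)\big/\psi(2^{j(h)})^2 .
\]
Ties are broken so that each root precedes the Haar function with the same support.

Given random arrays $a,b,c$, with $a$ and $c$ symmetric, define multilinear forms on $\mathcal E$ by
\begin{equation}\label{e:forms}
\begin{gathered}
T_2(h,h')=\sum_{x,y}a_{xy}(h_x-h_y)(h'_x-h'_y),\qquad T_3(h,h',h'')=\sum_{x,y}b_{xy}h_xh'_yh''_y,\\
T_4(h,h',h'',h''')=\sum_{x,y}c_{xy}h_xh'_xh''_yh'''_y .
\end{gathered}
\end{equation}
A tuple of basis vectors \emph{belongs to $h$} if $h$ is the entry of the tuple that comes last in the list. Let $\|T_k\|_h^2$ be the sum of the squared values of $T_k$ over the tuples that belong to $h$.

\begin{lma}\label{l:haar}
Assume \eqref{e:abc} for some $L\ge1$. Then, with $\ell=\ell(h)$ and $j=j(h)$,
\begin{align}
\|T_2\|_h+\|T_3\|_h&\prec L^{-\delta}\min\{1,L/\ell\}^{1/2},\label{e:T23}\\
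\sqrt\ell\,\|T_4\|_h&\prec\begin{cases}L^\beta,&L\le2^j,\\ \psi(2^j)(\log_2L)^{-2},&L>2^j.\end{cases}\label{e:T4}
\end{align}
\end{lma}

\begin{proof}
We have $T_2(h,h')=2\langle u,h'\rangle$ with $u_x=\sum_ya_{xy}(h_x-h_y)$. Also $\|h-h_{\cdot+k}\|_{\ell^2}^2\lesssim\min\{1,|k|/\ell\}$. Therefore
\[
\|T_2\|_h\lesssim\|u\|_{\ell^2}\prec L^{-1-\delta}\sum_kw_L(k)\min\{1,|k|/\ell\}^{1/2}\lesssim L^{-\delta}\min\{1,L/\ell\}^{1/2}.
\]

The other two forms require the ordering. Let $I$ be the support of $h$. Every Haar function is listed after its ancestors. So the vectors listed up to and including $h$ span the same space as the vectors $e_A=|A|^{-1/2}\mathbf 1_A$, $A\in\mathcal P$, for a family $\mathcal P$ of disjoint dyadic intervals. The interval $I$ is the union of at most two members of $\mathcal P$, each of length at least $\ell/2$. A member $A\subset\Delta_i$ is the support, or half the support, of a vector listed no later than $h$. Hence
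\begin{equation}\label{e:size}
|A|\ge\tfrac12\,\ell\,\psi(2^i)^2/\psi(2^j)^2 .
\end{equation}

For $R\ge\ell$, let $N(R)$ be the number of members of $\mathcal P$ within distance $R$ of $I$. If $R<2^{j-1}$, these members lie in $\Delta_{j-1}\cup\Delta_j\cup\Delta_{j+1}$ and have length $\gtrsim\ell$. Thus $N(R)\lesssim R/\ell$. If $R\ge2^{j-1}$, we use \eqref{e:size} and $2^i/\psi(2^i)^2=2^{2\tau i}i^{-4}$ to get
\[
N(R)\le\frac{2\psi(2^j)^2}{\ell}\sum_{4\le2^i\le5R}\frac{2^i}{\psi(2^i)^2}\lesssim\frac R\ell\,\frac{\psi(2^j)^2}{\psi(R)^2}\lesssim\frac R\ell .
\]

Put $W(y)=\sum_{x\in I}w_L(x-y)$ and $R=L\vee\ell$. Then $W(y)\lesssim(L\wedge\ell)\,w_R(\operatorname{dist}(y,I))$. It follows that $\|W\|_{\ell^2}^2\lesssim L\ell(L\wedge\ell)$ and
\[
\Sigma:=\sum_{A\in\mathcal P}\max_AW^2\lesssim(L\wedge\ell)^2\sum_{i\ge0}16^{-i}N(2^iR)\lesssim L(L\wedge\ell).
\]
If $L>2^j$, the sharper bound on $N$ gives $\Sigma\lesssim L\ell\,\psi(2^j)^2/\psi(L)^2$.

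To bound $\|T_k\|_h^2$, put $h$ in one slot and let the other slots range over the vectors listed up to $h$. By orthogonal invariance they may range over the $e_A$ instead. Up to the symmetries of the forms, the nonzero values are
\begin{align*}
T_3(h,e_A,e_A)&\prec L^{-1/2-\delta}\ell^{-1/2}\max_AW,\\
T_3(e_A,h,e_{A'})&\prec L^{-1/2-\delta}\ell^{-1}\langle W,e_A\rangle,\\
T_4(h,e_{A'},e_A,e_A)&\prec L^{-\tau}\ell^{-1}\max_AW,
\end{align*}
where $A,A'\in\mathcal P$ and $A'\subset I$. Summing squares and using Bessel's inequality,
\[
\|T_3\|_h^2\prec L^{-1-2\delta}\big(\ell^{-1}\Sigma+\ell^{-2}\|W\|_{\ell^2}^2\big),\qquad\|T_4\|_h^2\prec L^{-2\tau}\ell^{-2}\Sigma .
\]
The bounds on $\Sigma$ and $\|W\|_{\ell^2}$ now give \eqref{e:T23} and \eqref{e:T4}.
\end{proof}

\section{Proofs of the main theoretical results}

\subsection{A bound for test functions}

For a sequence $u$, set $\|u\|_{(j)}=\max_{k\in\Delta_j}\big|\sum_{2^j<x\le k}u_x\big|$.

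\begin{prop}\label{p:test}
Assume {\bf(A1)--(A4)}. Let $\phi:\R^\Lambda\to\R$ satisfy $|\phi(u)-\phi(u')|\le\lambda_j\|u-u'\|_{(j)}$ whenever $u-u'$ is supported in $\Delta_j$. Then
\begin{equation}\label{e:testa}
|\E\phi(X)-\E\phi(\sigma\xi)|\le C\sum_{j=2}^J\lambda_j\,j^C2^{j(1/2-\delta)}.
\end{equation}
If moreover $|\phi(u)-\phi(u')|\le1$ for all such pairs, then
\begin{equation}\label{e:testb}
|\E\phi(X)-\E\phi(\sigma\xi)|\le C+C\sum_{j=2}^J\lambda_j\,j^C2^{j\beta}.
\end{equation}
The constants do not depend on $J$.
\end{prop}

\begin{proof}
Truncation and mollification preserve the hypotheses. So we may assume that $\phi$ is smooth and bounded, with bounded derivatives. Decreasing $v_*$, we may also assume $\sigma^2\ge3v_*$.

\medskip\noindent\emph{Step 1: cells.} Let $n_j$ be the smallest power of two that is at least $\min\{j^K,2^j\}$, where $K\ge2$ is a large constant. By {\bf(A4)} and Markov's inequality with $p=2j$, every cell $A\subset\Delta_j$ satisfies
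\begin{equation}\label{e:bad}
\P(V_A(s)<2v_*)\lesssim4^{-j},\qquad s\le1 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\mathcal E$, and let $\Phi=\phi\circ\Pi$. Since $\|\Pi u\|_{(j)}\le\|u\|_{(j)}$, the function $\Phi$ satisfies the same hypotheses as $\phi$. Moreover, $\|u-\Pi u\|_{(j)}\le2n_j\max_{\Delta_j}|u_x|$. By \eqref{e:max}, replacing $\phi$ with $\Phi$ costs at most $C\sum_j\lambda_jj^C$.

Choose a smooth function $\vartheta\ge v_*$ that is constant on $(-\infty,0]$ and satisfies $\vartheta(v)=v$ for $v\ge2v_*$. Let $A(x)$ be the cell of $x$. With $\xi$ independent of $\F_1$, define on $\Lambda$
\[
\widetilde V_x(s)=\vartheta(V_{A(x)}(s)),\qquad U_x(s)=M_x(s)+\widetilde V_x(s)^{1/2}\xi_x .
\]

\medskip\noindent\emph{Step 2: the endpoints.} By {\bf(A2)}, $\E\Phi(U(s))\to\E\Phi(\sigma\xi)$ as $s\to-\infty$.

Given $\F_1$, the sums of $X-M(1)$ over quadruples are independent and centered. Their total over a cell $A$ has variance $|A|V_A(1)$. Apply Lemma \ref{l:sak} to the conditional law, separately in each $\Delta_j$ and with $p=2j$. Since $\Phi$ depends only on sums over cells, Jensen's inequality and {\bf(A1)} give
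\[
\big|\E\Phi(X)-\E\Phi\big(M(1)+V_{A(\cdot)}(1)^{1/2}\xi\big)\big|\lesssim\sum_j\lambda_jj^C .
\]
By \eqref{e:bad}, replacing $V_{A(x)}(1)$ with $\widetilde V_x(1)$ costs at most $C\sum_j\lambda_j2^j4^{-j}$. It remains to bound the variation of $\E\Phi(U(s))$ over $(-\infty,1]$.

\medskip\noindent\emph{Step 3: the derivative.} On the function $(u,v)\mapsto\E\Phi(u+v^{1/2}\xi)$, the derivative in $v_x$ acts as $\frac12\partial_x^2$. Set $\partial_x=0$ for $x\notin\Lambda$, and write $\vartheta'_x=\vartheta'(V_{A(x)})$. On $\Phi$ and its derivatives, the operator $\partial_x$ depends only on the cell of $x$. So averages over cells can be undone in It\^o's formula, which gives $\frac d{ds}\E\Phi(U(s))=\E[\mathcal L_s\Phi(U(s))]$ for almost every $s$, with
\begin{equation}\label{e:generator}
\begin{split}
\mathcal L_s={}&-\frac14\sum_{x,y\in\Z}a_{xy}(\partial_x-\partial_y)^2+\frac12\sum_{x,y\in\Lambda}b_{xy}\vartheta'_y\,\partial_x\partial_y^2\\
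&+\frac18\sum_{x,y\in\Lambda}c_{xy}\vartheta'_x\vartheta'_y\,\partial_x^2\partial_y^2+\frac12\sum_{x\in\Lambda}e_x\partial_x^2 .
\end{split}
\end{equation}
The first sum combines the bracket term $\frac12\sum a_{xy}\partial_x\partial_y$ of $M$ with the drift term $-\frac12\sum a_{xy}\partial_x^2$ of $V$. The last sum is the correction due to $\vartheta$: for $A=A(x)$,
\[
e_x=\frac{1-\vartheta'(V_A)}{|A|}\sum_{u\in A,\,y\in\Z}a_{uy}+\frac{\vartheta''(V_A)}{2|A|^2}\sum_{u,y\in A}c_{uy}.
\]

We have $e_x\prec L^{-\delta}$, and $e_x=0$ unless $V_A<2v_*$. By \eqref{e:bad}, $\E|e_x|\lesssim L^{-\delta}2^{-j}$ for $x\in\Delta_j$. One integration by parts in $\xi_x$ gives $|\E[e_x\partial_x^2\Phi(U)]|\lesssim\lambda_j\E|e_x|$. After integration in $s$, the last sum in \eqref{e:generator} therefore contributes at most $C\sum_j\lambda_j$.

In the other three sums we substitute $\partial_x=\sum_hh_x\partial_h$. Up to constant factors they become
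\[
\sum_{h_1,\dots,h_k}T_k(h_1,\dots,h_k)\,\partial_{h_1}\cdots\partial_{h_k}\Phi,\qquad k=2,3,4,
\]
with $T_k$ as in \eqref{e:forms}. The bounded factors $\vartheta'$ are absorbed into $b$ and $c$, so Lemma \ref{l:haar} applies. We sort the tuples by the vector $h$ to which they belong. Fix $j$ and a threshold $\ell_j\ge1$, and consider the vectors with $j(h)=j$.

\medskip\noindent\emph{Step 4: terms bounded by transport.} Here we take all tuples with $k=4$, and those with $k\in\{2,3\}$ and $\ell(h)\le\ell_j$. For fixed $k$, the tuples belonging to $h$ contribute $\E\langle T^h,\nabla^{k-1}\partial_h\Phi(U)\rangle$. The tensor $T^h$ has order $k-1$ and norm at most $C\|T_k\|_h$. By \eqref{e:ibp}, the contribution equals $\E[Y_h\,\partial_h\Phi(U)]$, where $Y_h$ obeys the bound that Lemma \ref{l:haar} gives for $\|T_k\|_h$.

A partial sum over an initial segment of $\Delta_j$ sees only the root and at most one Haar function of each length. Hence
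\[
\Big|\sum_hY_h\,\partial_h\Phi(U)\Big|\le\lambda_j\Big\|\sum_hY_hh\Big\|_{(j)}\le2\lambda_j\sum_\ell\sqrt\ell\max_{\ell(h)=\ell}|Y_h|,
\]
where $\ell$ runs over at most $j$ dyadic values. By \eqref{e:max}, each maximum costs a factor $j^C$ in expectation. The integral over $s$ of the right side of \eqref{e:T4} is $O(j^22^{j\beta})$. Since $\delta\le1/2$, we also have
\begin{equation}\label{e:int}
\int_{-\infty}^1L^{-\delta}\min\{1,L/\ell\}^{1/2}\,ds\lesssim j\,\ell^{-\delta}.
\end{equation}
The total contribution of these tuples is therefore at most
\begin{equation}\label{e:transport}
C\lambda_j\,j^C\big(2^{j\beta}+\ell_j^{1/2-\delta}\big).
\end{equation}
With $\ell_j=2^j$ no tuple is left. As $\beta\le1/2-\delta$, this proves \eqref{e:testa}.

\medskip\noindent\emph{Step 5: terms bounded in total variation.} To prove \eqref{e:testb}, take $\ell_j=j^62^{j/(1+2\delta)}$. By \eqref{e:range},
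\[
\frac{1/2-\delta}{1+2\delta}=\frac12-\frac{2\delta}{1+2\delta}\le\beta,
\]
so \eqref{e:transport} is at most $C\lambda_jj^C2^{j\beta}$.

Each remaining tuple contains a derivative in a direction supported in $\Delta_j$. In these terms we may therefore replace $\Phi(u)$ with $\Phi(u)-\Phi(u\mathbf 1_{\Lambda\setminus\Delta_j})$, which is bounded by $1$. We apply \eqref{e:ibp} to all $k$ derivatives and to all remaining tuples together. There are at most $2^{j+1}/\ell$ vectors of length $\ell$ in $\Delta_j$. By \eqref{e:T23} and \eqref{e:int}, the contribution is at most
\[
C\sum_{\ell>\ell_j}(2^j/\ell)^{1/2}\,j\,\ell^{-\delta}\lesssim j\,2^{j/2}\ell_j^{-1/2-\delta}\lesssim j^{-2}.
\]
Summing over $j$ proves \eqref{e:testb}.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}

It suffices to couple $X$ with $\xi$. A Brownian motion is then obtained by joining the partial sums of $\xi$ with independent bridges. The first four coordinates can be coupled arbitrarily.

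For (ii), let $J\ge2$ be minimal with $n\le2^{J+1}$. Apply \eqref{e:testa} with $\lambda_j=1$, and use Kantorovich--Rubinstein duality for the norm $\sum_{j\le J}\|u\|_{(j)}$.

For (i), let $\lambda_j=j^{-C-2}2^{-j\beta}$, with $C$ as in \eqref{e:testb}. Consider on $\R^\Lambda$ the metric
\[
d_J(u,u')=\sum_{j=2}^J\min\{1,\lambda_j\|u-u'\|_{(j)}\}.
\]
By \eqref{e:testb} and duality, there are couplings with $\E\,d_J(X,\sigma\xi)\le C'$, where $C'$ does not depend on $J$. Extend them to couplings of the full sequences. They have fixed marginals, so a subsequence converges weakly in the product topology to a coupling of $X$ and $\xi$. Each $d_J$ is bounded and continuous, and $d_J$ increases with $J$. Under the limit coupling, therefore,
\[
\E\sum_{j\ge2}\min\{1,\lambda_j\|X-\sigma\xi\|_{(j)}\}\le C' .
\]
Almost surely, $\|X-\sigma\xi\|_{(j)}\le j^{C+2}2^{j\beta}$ for all large $j$. Summing over $j\le\log_2n$ gives (i). \qed

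\section{Proofs connected to applications}

\subsection{Decomposition into scales}

Let $P$ be the orthogonal projection of $\ell^2(\Z)$ onto the sequences whose sum over each quadruple is zero. We have $\langle u,Pu\rangle\lesssim\sum_x(u_{x+1}-u_x)^2$ and $\nu_2(\omega)\ge c\,\omega^2$. Hence, for some $\epsilon_0>0$, the covariance with spectral density $\nu_2$ dominates $\epsilon_0P$.

Let $\chi$ be smooth, even and nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define
\begin{align*}
Q_s(x,y)&=\int_{-\pi}^\pi e^{i(x-y)\omega}\nu_1(\omega)\chi(L\omega)\,d\omega&&(s\le0),\\
Q_s&=Q_0+s(\rho-Q_0-\epsilon_0P)&&(0<s\le1),
\end{align*}
where $\rho$ also denotes the kernel $\rho(x-y)$. The kernels $K_s=\partial_sQ_s$ are positive semidefinite. So there is a continuous centered Gaussian process $z(s)=(z_x(s))_x$ with independent increments and covariance $Q_s$, and $d\langle z_x,z_y\rangle=K_s(x,y)\,ds$. Let $(\F_s)$ be its filtration. We realize $Z$ as the sum of $z(1)$ and an independent Gaussian sequence with covariance $\epsilon_0P$. Then $Z-z(s)$ is independent of $\F_s$ and has covariance
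\[
R_s=\rho-Q_s=\epsilon_0P+\int_s^1K_{s'}\,ds' .
\]
Assumption {\bf(A1)} is now clear.

Let $\nabla$ denote a forward difference in this section. Call a kernel $\mathcal K$ \emph{$\alpha$-regular} if
\[
|\nabla_x^i\nabla_y^{i'}\mathcal K(x,y)|\lesssim L^{-D-i-i'}w_L^\alpha(x-y),\qquad i,i'\in\{0,1\}.
\]
For $s<0$, the spectral density of $K_s$ is $-L\omega\chi'(L\omega)\nu_1(\omega)$. It is supported in $1\le L|\omega|\le2$, and two integrations by parts show that $K_s$ is $1$-regular. This also holds for $s>0$, where $L=1$, because $\nu_1(1-\chi)$ is $C^2$ on the circle. Integrating over scales and using $0<D<2$, we find that $Q_s$ is $D/2$-regular and that
\begin{equation}\label{e:R}
|R_s(x,y)|\lesssim\kappa(x-y)^{-D}w_L(x-y),\qquad\kappa(k):=\min\{1+|k|,L\}.
\end{equation}
In particular, $|Q_s(x,y)|\lesssim(L+|x-y|)^{-D}$ and $|\rho(k)|\lesssim(1+|k|)^{-D}$.

The variance $\varsigma^2=R_s(x,x)$ does not depend on $x$. The $2\times2$ principal submatrices of $P$ have eigenvalues at least $1/2$. Therefore
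\begin{equation}\label{e:gap}
\epsilon_0/2\le\varsigma^2\le1,\qquad|R_s(x,y)|\le(1-\epsilon_0/2)\,\varsigma^2\quad(x\ne y).
\end{equation}

\subsection{Proof of Proposition \ref{p:check}}

We often omit $s$ from the notation. Let $g(u)=\E f(u+\varsigma\xi_0)$, so that $M_x=g(z_x)$. Let $F_{xy}=\Cov(X_x,X_y\,|\,\F_s)$. This is a smooth function of $(z_x,z_y)$, and $V_x=\sum_yF_{xy}$. We write $\partial_u$ for the derivative in $z_u$.

\medskip\noindent\emph{Step 1: derivative bounds.} Since $g^{(i)}(u)=\varsigma^{-i}\E[f(u+\varsigma\xi_0)H_i(\xi_0)]$, we have
\begin{equation}\label{e:gi}
|g^{(i)}(z_x)|\le\sqrt{i!}\,\varsigma^{-i}\,\E[X_x^2\,|\,\F_s]^{1/2},\qquad\E g^{(i)}(z_x)=\mu_i .
\end{equation}
Now $\mu_i=0$ for $i<m$, and $\Var z_x\lesssim L^{-D}$. Downward induction from $i=m$, using \eqref{e:poincare}, gives for each fixed $i$
\begin{equation}\label{e:g}
g^{(i)}(z_x)\prec L^{-D(m-i)_+/2}.
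\end{equation}

For $x\ne y$, Mehler's formula gives
\[
\partial_x^a\partial_y^bF_{xy}=\sum_{i\ge1}\frac{R(x,y)^i}{i!}\,g^{(i+a)}(z_x)\,g^{(i+b)}(z_y).
\]
By \eqref{e:gap} and \eqref{e:gi}, the series converges geometrically, and the terms with $i\ge m$ have a sum $\prec|R(x,y)|^m$. Put $j=a+b$ and $\kappa=\kappa(x-y)$. By \eqref{e:g}, \eqref{e:R} and $1\le\kappa\le L$,
\[
\partial_x^a\partial_y^bF_{xy}\prec\sum_{i=1}^m|R(x,y)|^iL^{-D(m-i-j/2)_+}\lesssim\kappa^{-D(m-j/2)}w_L(x-y).
\]
The derivatives of $F_{xx}$ are $\prec1$, by \eqref{e:gi} applied to $f$ and to $f^2$. So every derivative $\partial^j$ of fixed order $j\ge0$ satisfies
\begin{equation}\label{e:F}
L^{-jD/2}\partial^jF_{xy}\prec\pi_{jD/2}(x-y),\qquad\pi_\theta:=\kappa^{-1-\gamma}(\kappa/L)^\theta w_L .
\end{equation}
The function $\pi_\theta$ is nonincreasing in $\theta$, and $\sum_k\pi_0(k)\lesssim1$. For $0\le\alpha\le1$,
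\begin{equation}\label{e:pi}
\sum_k\pi_{\tau/2}(k)\,w_L^\alpha(k+k')\lesssim L^{-\tau/2}w_L^\alpha(k').
\end{equation}
For $|k|<L$ this follows from $\tau/2<\gamma$. For $|k|\ge L$ we have $\pi_\theta=L^{-1-\gamma}w_L$, and \eqref{e:conv} applies.

\medskip\noindent\emph{Step 2: derivatives along constant shifts.} Let $\mathcal D=\sum_u\partial_u$ and
\[
G_x^{(j)}=L^{-jD/2}\,\mathcal D^jV_x .
\]
We first compute the mean of $G^{(j)}_x$ when $jD<2\gamma$, that is, when $D(m-j/2)>1$. Set
\[
\Theta_{ab}(t)=\sum_{i\ge1}\frac{\mu_{a+i}\,\mu_{b+i}}{i!}\,t^i,\qquad\Theta_j=\sum_{a+b=j}\binom ja\Theta_{ab}.
\]
We have $|\mu_i|\lesssim\sqrt{i!}$, and nonzero terms have $i\ge m-\min\{a,b\}$. Hence $|\Theta_{ab}(t)|\lesssim|t|^{m-j/2}$ on compact subsets of $(-1,1)$. Mehler's formula gives
\begin{equation}\label{e:Gamma}
\Gamma_k^{(j)}(0)=\Theta_j(\rho(k))=O\big(|k|^{-D(m-j/2)}\big),\qquad k\ne0,
\end{equation}
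so the series $v_j$ converges absolutely. It also gives $\Cov(g^{(a)}(z_x),g^{(b)}(z_y))=\Theta_{ab}(Q(x,y))$, where $|Q(x,y)|\le1-\epsilon_0/2$. By the law of total covariance,
\[
\Gamma_{x-y}(t)=\E F_{xy}(z_x+t,z_y+t)+\Cov\big(g(z_x+t),g(z_y+t)\big).
\]
Differentiate $j$ times at $t=0$ and sum over $y$. Since $\sum_y|Q(x,y)|^{m-j/2}\lesssim L^{jD/2-\gamma}$,
\begin{equation}\label{e:mean}
\E G_x^{(j)}=L^{-jD/2}v_j+O(L^{-\gamma}).
\end{equation}

Next we show how a bound on $G^{(j+1)}$ controls the fluctuations of $G^{(j)}$. Suppose that
\begin{equation}\label{e:ind}
G_x^{(j+1)}\prec L^{-\tau/2}.
\end{equation}
Let $\zeta$ be a possibly random sequence with $|\zeta(u)|+L|\nabla\zeta(u)|\prec w_L^\alpha(u-y)$. Then
\[
\zeta(u)-\zeta(x)\prec\frac{\kappa(u-x)}L\big(w_L^\alpha(u-y)+w_L^\alpha(x-y)\big).
\]
For $u\ne x$, the only term of $V_x$ that depends on $z_u$ is $F_{xu}$. Thus
\[
L^{-D/2}\sum_u\zeta(u)\,\partial_uG_x^{(j)}=\zeta(x)G_x^{(j+1)}+\sum_{u\ne x}\big(\zeta(u)-\zeta(x)\big)L^{-(j+1)D/2}\,\partial_u\mathcal D^jF_{xu}.
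\]
Use \eqref{e:ind} for the first term. For the second, use \eqref{e:F}, the inequality $(\kappa/L)\pi_0\le\pi_{\tau/2}$, and \eqref{e:pi}. This yields
\begin{equation}\label{e:once}
\sum_u\zeta(u)\,\partial_uG_x^{(j)}\prec L^{(D-\tau)/2}w_L^\alpha(x-y).
\end{equation}
Let $\mathcal K$ be $\alpha$-regular. By \eqref{e:once}, applied to $\mathcal K(u,\cdot)$ and to its difference in $u$, the sequence $\zeta(u)=L^{(D+\tau)/2}\sum_{u'}\mathcal K(u,u')\partial_{u'}G_y^{(j)}$ satisfies the hypothesis on $\zeta$. A second application of \eqref{e:once} gives
\begin{equation}\label{e:twice}
\sum_{u,u'}\mathcal K(u,u')\,\partial_uG_x^{(j)}\,\partial_{u'}G_y^{(j)}\prec L^{-\tau}w_L^\alpha(x-y).
\end{equation}
Taking $\mathcal K=Q$ and $x=y$, we deduce from \eqref{e:poincare} that
\begin{equation}\label{e:fluct}
G_x^{(j)}-\E G_x^{(j)}\prec L^{-\tau/2}.
\end{equation}

Now let $j_0=\lceil\tau/D\rceil$. By \eqref{e:F} and \eqref{e:pi}, $G_x^{(j_0)}\prec L^{-\tau/2}$. If $1\le j<j_0$, then $jD<\tau\le\min\{rD,2\gamma\}$, so $v_j=0$. For such $j$, \eqref{e:mean} and \eqref{e:fluct} turn the bound \eqref{e:ind} into $G_x^{(j)}\prec L^{-\tau/2}$. By downward induction, $G_x^{(1)}\prec L^{-\tau/2}$. Consequently \eqref{e:once}--\eqref{e:fluct} hold for $G_x^{(0)}=V_x$.

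\medskip\noindent\emph{Checking {\bf(A2)} and {\bf(A3)}.} The processes $M_x$ and $F_{xy}+M_xM_y$ are martingales. By It\^o's formula,
\[
dM_x=g'(z_x)\,dz_x,\qquad dF_{xy}=\sum_u\partial_uF_{xy}\,dz_u-a_{xy}\,ds,
\]
where, by \eqref{e:g},
\[
a_{xy}=g'(z_x)g'(z_y)K(x,y)\prec L^{-1-\gamma}w_L(x-y).
\]
This bound and \eqref{e:F} are summable in $y$, locally uniformly in $s$. So the equations for $F_{xy}$ can be summed over $y$, and $V_x$ has the required drift. By \eqref{e:once} and \eqref{e:twice} with $\alpha=1$,
\begin{align*}
b_{xy}&=g'(z_x)\sum_uK(x,u)\,\partial_uV_y\prec L^{-(1+\gamma+\tau)/2}w_L(x-y),\\
c_{xy}&=\sum_{u,u'}K(u,u')\,\partial_uV_x\,\partial_{u'}V_y\prec L^{-\tau}w_L(x-y).
\end{align*}
Since $\gamma\ge\delta$ and $\tau\ge\delta$, this is {\bf(A3)}. The limits in {\bf(A2)}, with $\sigma^2=v_0$, follow from \eqref{e:g}, \eqref{e:mean} and \eqref{e:fluct}. The positivity of $v_0$ is shown below.

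\medskip\noindent\emph{Checking {\bf(A4)}.} Let $2\eta=\min\{\tau,D\}$. Then $L^{-\tau}w_L^{D/2}(k)\le(1+|k|)^{-2\eta}$. Average \eqref{e:twice}, with $\mathcal K=Q$, over $x,y\in A$. By \eqref{e:poincare}, we get $V_A-\E V_A\prec|A|^{-\eta}$.

The construction is invariant in law under shifts by $4$. By \eqref{e:F} with $j=0$,
\[
\E V_A(s)=\lim_n\frac{\E\Var(S_n|\F_s)}n\ge\lim_n\frac{\E\Var(S_n|\F_1)}n=\frac14\,\E\Var(S_4|\F_1)=:3v_* .
\]
The variable $t=Z_1+\dots+Z_4$ is $\F_1$-measurable and nondegenerate. Given $\F_1$, the vector $(Z_1,\dots,Z_4)$ has a positive density on the hyperplane $u_1+\dots+u_4=t$. If $v_*$ were zero, $f(u_1)+\dots+f(u_4)$ would agree almost everywhere with a function of $u_1+\dots+u_4$. We would then have $f'(u_1)=f'(u_2)$ in the sense of distributions, and $f$ would be affine. Hence $v_*>0$. Letting $s\to-\infty$ gives $v_0\ge3v_*$. \qed

\subsection{Proof of Theorem \ref{t:lower}}

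We distinguish $S$ from Brownian motion by its quadratic variation at a suitable scale.

We begin with two facts. First, let the interval $I$ be a union of quadruples, and let $S_I$ and $M_I$ be the sums of $X$ and $M$ over $I$. By {\bf(A3)}, $\langle M_I\rangle_1\prec|I|$. Also, $S_I-M_I(1)$ is a sum of conditionally independent centered terms. Burkholder's inequalities give
\begin{equation}\label{e:SI}
M_I(s)\prec|I|^{1/2},\qquad S_I\prec|I|^{1/2}.
\end{equation}
Second, $\Gamma_k(0)\sim\mu_m^2c_\rho^m|k|^{-1-\gamma}/m!$. With $d=\min\{\gamma,1/2\}$, this gives
\begin{equation}\label{e:defect}
\sigma^2-\frac{\E S_\ell^2}\ell=\sum_k\min\{1,|k|/\ell\}\,\Gamma_k(0)=O(\ell^{-d}).
\end{equation}
If $\gamma<1/2$, this quantity is equivalent to $c_1\ell^{-\gamma}$ for some $c_1\ne0$.

\medskip\noindent\emph{Proof of} (i). Fix $\epsilon\in(0,1)$. Constants $C$ below do not depend on $\epsilon$, and limits are taken as $n\to\infty$ with $\epsilon$ fixed. Let $\ell\sim\epsilon n^{1-\tau}$ be a multiple of $4$. Decreasing $n$ by less than $\ell$, we may assume that $\ell$ divides $n$. Partition $\Z$ into the intervals $(i\ell,(i+1)\ell]$, and let $I(x)$ be the one containing $x$. Set
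\[
\mathcal T(u)=\frac1n\sum_{I\subset[1,n]}\Big(\sum_{x\in I}u_x\Big)^2,\qquad Y=n^{\tau/2}\big(\mathcal T(X)-\sigma^2\big).
\]
The definition of $\tau$ implies
\begin{equation}\label{e:dtau}
2d(1-\tau)\ge\tau .
\end{equation}

\medskip\noindent\emph{Step 1: $\limsup\Var Y\le C$.} By conditional independence and \eqref{e:SI}, we have $\E\Var(n\mathcal T(X)|\F_1)\lesssim n\ell$. Next,
\begin{equation}\label{e:three}
\E[n\mathcal T(X)\,|\,\F_s]=\sum_{I\subset[1,n]}M_I^2+\sum_{x=1}^nV_x-\Xi,\qquad\Xi=\sum_{x=1}^n\sum_{y\notin I(x)}F_{xy}.
\end{equation}
By the zero--one law, $\bigcap_s\F_s$ is trivial. So the variance of \eqref{e:three} at $s=1$ is at most three times the sum of the expected brackets of its three terms. By {\bf(A3)} and \eqref{e:SI}, the first two are bounded by
\[
C\int n\ell L^{-\delta}\,ds\lesssim n\ell\lesssim n^{2-\tau},\qquad C\int nL^{-\tau}\min\{n,L\}\,ds\lesssim n^{2-\tau}.
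\]

For the third, \eqref{e:F} gives $L^{-D/2}\partial_u\Xi\prec\mathcal G(u)$, where
\[
\mathcal G(u)=\sum_{x=1}^n\sum_{y\notin I(x)}\pi_{D/2}(x-y)\,(\mathbf 1_{u=x}+\mathbf 1_{u=y}).
\]
Let $E_L=\sum_k\pi_{D/2}(k)\min\{1,|k|/\ell\}$. The total mass of $\mathcal G$ is $2nE_L$, and its mass on any interval of length $\ell$ is at most $2\ell E_L$. Hence
\[
\frac{d\langle\Xi\rangle}{ds}\prec\sum_{u,u'}w_L(u-u')\,\mathcal G(u)\,\mathcal G(u')\lesssim nE_L^2\min\{n,L+\ell\}.
\]
Put $\theta=\min\{d,D\}/2$. Then $\pi_{D/2}\le\kappa^{-1-d}(\kappa/L)^\theta w_L$, and summing gives
\[
E_L\lesssim\ell^{-d}\min\{L/\ell,\ell/L\}^\theta .
\]
For $L\ge\ell$ this uses $0<d-\theta<1$. For $L<\ell$ it uses $\min\{1,|k|/\ell\}\le(|k|/\ell)^{d+\theta}$ and $d+\theta<1$. Since $\ell/n\to0$, we obtain
\[
\E\langle\Xi\rangle_1\lesssim n^2\ell^{-2d}\int\min\Big\{\frac L\ell,\frac\ell L\Big\}^{2\theta}\min\Big\{1,\frac{L+\ell}n\Big\}\,ds=o(n^2\ell^{-2d}).
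\]
By \eqref{e:dtau}, this is $o(n^{2-\tau})$. Step 1 follows.

\medskip\noindent\emph{Step 2: a good coupling makes $Y$ small.} Suppose that, for infinitely many $n$, some coupling satisfies
\begin{equation}\label{e:good}
\P\Big(\max_{k\le n}|S_k-\sigma B_k|\ge\epsilon n^{1/2-\tau}\Big)<\epsilon .
\end{equation}
We show that this is impossible for small $\epsilon$, which proves (i). Let $\xi$ be the increments of $B$. The map $\mathcal T^{1/2}$ is a seminorm. Outside the event in \eqref{e:good}, therefore,
\[
|\mathcal T(X)^{1/2}-\mathcal T(\sigma\xi)^{1/2}|\le C\epsilon\,n^{1/2-\tau}\ell^{-1/2}\le C\epsilon^{1/2}n^{-\tau/2}.
\]
The variable $\mathcal T(\sigma\xi)$ has mean $\sigma^2$ and variance $2\sigma^4\ell/n\le C\epsilon n^{-\tau}$. By Chebyshev's inequality, for the large $n$ under consideration,
\begin{equation}\label{e:small}
\P(|Y|>C\epsilon^{1/4})\le C\epsilon^{1/2}.
\end{equation}

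\medskip\noindent\emph{Step 3: the case $\tau=2\gamma/(1+2\gamma)$.} Here $\gamma<1/2$ and $\gamma(1-\tau)=\tau/2$. Since $\E\mathcal T(X)=\E S_\ell^2/\ell$, we get $|\E Y|\to|c_1|\epsilon^{-\gamma}$ from \eqref{e:defect}. For small $\epsilon$, this contradicts Step 1 and \eqref{e:small}.

\medskip\noindent\emph{Step 4: the case $\tau=rD<2\gamma/(1+2\gamma)$.} Now \eqref{e:dtau} is strict. So $\E Y\to0$ and $\limsup\E Y^2\le C$. Let
\[
Y'=n^{\tau/2-1}\sum_{u=1}^nH_r(Z_u).
\]
This variable is centered and bounded in $L^2$, hence bounded in $L^4$ by hypercontractivity. H\"older's inequality and \eqref{e:small} give, along our sequence of $n$,
\begin{equation}\label{e:YY}
\limsup|\E[YY']|\le C\epsilon^{1/8}.
\end{equation}

On the other hand, by the Cameron--Martin formula, $\E[X_xX_yH_r(Z_u)]$ is the $r$th derivative at $t=0$ of
\[
\E\big[f(Z_x+t\rho(x-u))\,f(Z_y+t\rho(y-u))\big].
\]
Since $r<2m$, we have $\mu_a\mu_b=0$ whenever $a+b=r$. So the derivative equals $\rho(x-u)^r\,\Gamma_0^{(r)}(0)$ if $x=y$, and otherwise it equals
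\[
\sum_{a+b=r}\binom ra\rho(x-u)^a\rho(y-u)^b\,\Theta_{ab}(\rho(x-y)).
\]
For $x,y\in[1,n]$, H\"older's inequality gives $n^{\tau-1}\sum_{u=1}^n|\rho(x-u)|^a|\rho(y-u)|^b\le C$. If $y-x$ is fixed and $x/n\to t$, the same expression without absolute values tends to $c_\rho^r\int_0^1|t-t'|^{-\tau}dt'$. For fixed $y-x$, the condition $y\in I(x)$ excludes a vanishing proportion of the sites $x$. Finally, $\Theta_{ab}(\rho(k))$ is summable over $k\ne0$, because $rD<2\gamma$. By dominated convergence and \eqref{e:Gamma},
\[
\E[YY']=n^{\tau-2}\sum_{x=1}^n\sum_{y\in I(x)}\sum_{u=1}^n\E[X_xX_yH_r(Z_u)]\longrightarrow\frac{2\,c_\rho^r\,v_r}{(1-\tau)(2-\tau)}.
\]
This limit is nonzero and does not depend on $\epsilon$. For small $\epsilon$ it contradicts \eqref{e:YY}. This completes the proof of (i).

\medskip\noindent\emph{Proof of} (ii). If $\delta=\tau$, the claim follows from (i). Otherwise $\delta=\gamma<1/2$. Put $F=S_n/\sqrt n$ and $F'=\sigma B_n/\sqrt n$. By \eqref{e:SI}, both are $\prec1$. If $t$ is a sufficiently large power of $\log n$, it follows that $\E[(F^2+F'^2)\mathbf 1_{|F|+|F'|>t}]\le1/n$. By \eqref{e:defect},
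\[
c\,n^{-\delta}\le|\E F^2-\E F'^2|\le t\,\E|F-F'|+1/n,
\]
which gives (ii). \qed

\subsection{Proof of Corollary \ref{c:hermite}}

Here $D=2(1-H)$ and $\gamma=qD-1$. If $H\le1/2$, then $D\ge1$ and $\gamma\ge1$, so $\tau=\delta=1/2$, as claimed.

If $H>1/2$, then $\rho>0$ and $\rho(k)\sim H(2H-1)|k|^{-D}$. From $H_q(u+t)=\sum_i\binom qit^{q-i}H_i(u)$ we obtain
\[
\Gamma_k(t)=\sum_{i=1}^q\binom qi^2\,i!\,\rho(k)^i\,t^{2(q-i)}.
\]
Thus $v_1=0$ whenever it is defined. If $D<\gamma$, then $v_2=2q^2(q-1)!\sum_k\rho(k)^{q-1}>0$, and $r=2$. If $D\ge\gamma$, then $r=\infty$, and replacing $rD$ with $2D\ge2\gamma$ changes neither minimum in \eqref{e:exponents}. This gives the stated formulas. Finally, $\tau=1/2$ exactly when $\gamma\ge1/2$ and $2D\ge1/2$, that is, when $H\le\min\{1-\frac3{4q},\frac78\}$. \qed

\end{document}
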